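\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\newenvironment{pf}[1][Proof]
  {\par\medskip\noindent{\bf #1 :}\par\nopagebreak}
  {\hfill$\square$\par\medskip}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{A short proof of the quasi-simplicity of real ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{Keywords : real ruled surface, equivariant deformation.}
\footnotetext{Classification AMS : 14J26, 14P25.}}

\noindent{\bf Abstract :}

We give a short proof of Welschinger's classification of real non-rational
minimal ruled surfaces up to deformation. Two such surfaces are first compared
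as smooth bundles with involution, where the only global obstruction lies in
$\pi_1(PGL_2(\C))=\Z/2$. Their complex structures are then joined by a straight
line, which moves the base and the bundle simultaneously. It follows moreover
that any two surfaces of one class are fibers of a single real deformation.

\section*{Introduction}

By a {\it ruled surface} we mean a compact complex surface $X$ with a
holomorphic submersion $p:X\to B$ whose fibers are isomorphic to $\C P^1$ and
whose base is a connected curve {\it of genus $g\geq 1$}. Such a map is a
locally trivial holomorphic bundle with group $G=PGL_2(\C)$ (see \cite{BPV}).
The surface is {\it real} when it comes with an antiholomorphic involution $c_X$,
whose fixed set is written $\R X$. As $g\geq1$, the map $p\circ c_X$ is constant
on each fiber, so $c_X$ covers an antiholomorphic involution $c_B$ of $B$. We
call the components of $\R B$ {\it ovals}.

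The {\it topological type} of $(X,c_X)$ is the quintuple $(t,k,g,\mu,\epsilon)$.
Here $t$ and $k$ count the tori and the Klein bottles among the components of
$\R X$, $\mu$ counts the ovals, and $\epsilon$ is $1$ if $B\setminus\R B$ is
disconnected and $0$ otherwise. A quintuple is {\it allowable} if $t,k\geq0$,
$t+k\leq\mu$, $g\geq1$ and
\begin{equation}\label{klein}
\epsilon=0,\ \ 0\leq\mu\leq g\qquad\text{or}\qquad
\epsilon=1,\ \ 1\leq\mu\leq g+1,\ \ \mu\equiv g+1 \pmod 2 .
\end{equation}
A {\it real deformation} consists of a complex threefold $Y$, a proper
holomorphic submersion $\pi$ from $Y$ to the unit disk, and an antiholomorphic
involution $c_Y$ with $\pi\circ c_Y=\overline{\pi}$. Its fibers over real points
are real surfaces. {\it Deformation classes} are the classes of the equivalence
relation generated by being isomorphic to two such fibers. Our aim is to
reprove the following result of Welschinger \cite{W1} (see corollary
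\ref{corexist} and the more detailed theorem \ref{theodef}).

\begin{theo}\label{theointro}
The topological type and the homeomorphism type of the quotient $X/c_X$ form a
complete invariant of the deformation class of a real ruled surface. The
topological types which occur are exactly the allowable quintuples.
\end{theo}

The quotient is needed only when $\mu=0$. In the language of Degtyarev and
Kharlamov \cite{DK}, who treated rational surfaces, the theorem implies that
ruled surfaces are quasi-simple.

The proof in \cite{W1}, on which the higher dimensional version \cite{W2} is
built, classifies the real structures of decomposable ruled surfaces up to
biholomorphism. It reduces to these by degenerations and elementary
transformations, and relies on the components of the real Jacobian and on the
connectedness of the moduli spaces of real curves. None of this is used here.
Apart from elementary topology and the classification and uniformization of
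surfaces, we need only Wu's formula and the Newlander--Nirenberg theorem, both
recalled where they are applied.

The methods have well known precedents. Over a fixed real curve, classifying
real bundles cell by cell and then using the affine space of invariant
Dolbeault operators is the approach of Biswas, Huisman and Hurtubise \cite{BHH},
after Atiyah and Bott \cite{AtB}; see also Schaffhauser \cite{Sch}. The closest
work is that of Biswas, Garc\'{\i}a-Prada and Hurtubise \cite{BGH}, who do this
for principal bundles with reductive group. Lemma \ref{lemoval} and theorem
\ref{theoconj} are in substance the case $PGL_2(\C)$ of their topological
classification, and are proved directly below. Deforming a real curve by scaling
a symmetric Beltrami coefficient is classical, see \cite{AhB}, \cite{Ea}. The
orbifold fundamental group serves as an invariant of real surfaces in the work
of Catanese and Frediani \cite{CF}. The point of this note is that the two
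linear deformations, of the curve and of the bundle, combine into one
(proposition \ref{propline}), after which very little topology is needed.

In the first section we build examples of every type by gluing three local
models. In the second we classify real ruled surfaces as smooth bundles with
involution. In the third we pass from smooth bundles to deformations and prove
theorem \ref{theointro}.

\section{Construction of model real ruled surfaces}

\subsection{Real curves and their ovals}

The first lemma goes back to Klein and Weichold.

\begin{lemma}\label{lemcurve}
The triples $(g,\mu,\epsilon)$ of real curves are those satisfying
(\ref{klein}). If $B$ and $B'$ have the same triple, every bijection between
their sets of ovals is induced by an equivariant orientation preserving
diffeomorphism $B\to B'$.
\end{lemma}

\begin{pf}
The quotient $Q=B/c_B$ is a compact connected surface with $\mu$ boundary
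circles and Euler characteristic $1-g$. The oriented surface $B$ is its
{\it double}, that is, the orientation cover of $Q$ with the two points above
each boundary point identified. In particular $Q$ is orientable exactly when
$\epsilon=1$. By the classification of surfaces, (\ref{klein}) lists the
surfaces $Q$ whose double is connected. Each such double becomes a real curve
when given the conformal structure of an invariant metric.

By the same classification, a given bijection between the boundary circles of
$Q$ and $Q'$ is induced by a diffeomorphism $Q\to Q'$ (to permute the circles,
cap them with disks and move the disks). We may take it to be a product in
collars coming from invariant tubular neighborhoods of the ovals. The induced
map of doubles is then the required diffeomorphism.
\end{pf}

From now on an {\it isomorphism} between $\C P^1$-bundles over the same space is
a homeomorphism which covers the identity and is holomorphic on each fiber.

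\begin{lemma}\label{lemoval}
Let $X$ be a real ruled surface and $C$ an oval of its base. Locally over $C$
there is a fiber coordinate $w$ in which $c_X(w)=\pm1/\overline w$. The part of
$\R X$ above $C$ is empty, a torus or a Klein bottle, and this alternative
determines $X|_C$ up to equivariant isomorphism.
\end{lemma}

We refer to this alternative as the {\it kind} of the oval $C$.

\begin{pf}
Locally over $C$, choose a continuous section $x$ avoiding $\R X$, and a fiber
coordinate in which $x=0$ and $c_X(x)=\infty$. Then $c_X(w)=\lambda/\overline w$
for a continuous nowhere vanishing function $\lambda$, which is real because
$c_X^2=\mathrm{id}$. Dividing $w$ by $\sqrt{|\lambda|}$ gives $\lambda=\pm1$. The
sign tells whether the fiber has real points, so it is constant along $C$.

Thus the structure group of $X|_C$ reduces to the centralizer $G_\pm\subset G$
of $w\mapsto\pm1/\overline w$. A $G_\pm$-bundle over a circle is determined by
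the component of $G_\pm$ containing its monodromy. The group $G_-\cong SO(3)$ is
connected, and in that case there is no real point. The group
$G_+\cong PGL_2(\R)$ has two components. One preserves the orientation of the
circle $|w|=1$ and gives a torus; the other reverses it and gives a Klein bottle.
\end{pf}

\subsection{The models}

\begin{prop}\label{propmodel}
Over any real curve $B$ of positive genus there is a real ruled surface for
which the ovals have arbitrarily prescribed kinds.
\end{prop}

\begin{pf}
Parametrize each oval $C$ real analytically by the unit circle and extend the
parametrization holomorphically. This gives disjoint neighborhoods
$A_C=\{r^{-1}<|z|<r\}$ of the ovals, on which $c_B(z)=1/\overline z$. According
to the kind prescribed for $C$, let $c_C$ be the antiholomorphic involution of
$A_C\times\C P^1$ sending $(z,w)$ to
$$(1/\overline z,\,-1/\overline w),\qquad (1/\overline z,\,\overline w)
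\qquad\text{or}\qquad (1/\overline z,\,\overline z\,\overline w).$$
The fixed sets are respectively empty, the torus $C\times\R P^1$, and the Klein
bottle formed by the points $(e^{i\theta},e^{-i\theta/2}x)$ with $x\in\R P^1$.
Over $U=B\setminus\R B$, equip $U\times\C P^1$ with
$c_U(b,w)=(c_B(b),\overline w)$. Glue $A_C\times\C P^1$ to $U\times\C P^1$ by the
identity where $|z|>1$ and by $c_U\circ c_C$ where $|z|<1$. This gluing is
holomorphic, covers the identity of $A_C\setminus C$ and carries $c_C$ to $c_U$,
so it yields the required surface.
\end{pf}

Together with lemmas \ref{lemcurve} and \ref{lemoval}, this gives :

\begin{cor}\label{corexist}
The topological types of real ruled surfaces are exactly the allowable
quintuples. \hfill$\square$
\end{cor}

When $\mu=0$, the involution $c_X$ is free and preserves the orientation, so
$X/c_X$ is a closed oriented smooth $4$-manifold. It is a sphere bundle over
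$Q=B/c_B$. By Wu's formula (see \cite{MS}, \S 11), a closed oriented smooth
$4$-manifold $M$ is spin if and only if $x\cdot x=0$ for all $x\in H_2(M;\Z/2)$.
In particular, being spin is invariant under homeomorphisms.

\begin{prop}\label{propspin}
Over any real curve $B$ of positive genus without real points, there are real
ruled surfaces $X_0$ with spin quotient and $X_1$ with non-spin quotient.
\end{prop}

As in \cite{W1}, the two surfaces differ by elementary transformations at a pair
of conjugate points.

\begin{pf}
Let $X_0=B\times\C P^1$ with the involution $(b,w)\mapsto(c_B(b),\overline w)$.
The curves $B\times\{x\}$, $x\in\R$, descend to disjoint homotopic sections of
$X_0/c_{X_0}\to Q$. By the Gysin sequence, one such section and one fiber
generate $H_2(X_0/c_{X_0};\Z/2)$. Both have square zero, and squaring is additive
modulo $2$, so the quotient is spin.

Choose $b\in B$ and let $L={\cal O}_B(b+c_B(b))$. The map
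$f\mapsto\overline{f\circ c_B}$ defines a real structure on $L$, hence on the
ruled surface $X_1$ obtained by adding a point at infinity to each fiber of $L$.
The function $1$ is an invariant section of $L$ whose zeros are $b$ and $c_B(b)$,
both simple. Its graph is homotopic to the zero section through its real
multiples. These two curves descend to homologous surfaces of $X_1/c_{X_1}$ which
meet transversally in one point. Hence this quotient is not spin.
\end{pf}

\section{Smooth conjugacy classes of real structures}

Two real ruled surfaces $X$ and $X'$ are {\it smoothly conjugate} if there is an
equivariant diffeomorphism $X\to X'$ which covers an orientation preserving
diffeomorphism of the bases and is holomorphic on each fiber.

\subsection{Smoothing of isomorphisms}

\begin{lemma}\label{lemsmooth}
Let $X$ and $X'$ be real ruled surfaces whose bases are identified by an
equivariant orientation preserving diffeomorphism. If there is a continuous
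equivariant isomorphism $u:X\to X'$, then $X$ and $X'$ are smoothly conjugate.
\end{lemma}

\begin{pf}
Let $P\to B$ be the smooth bundle whose fiber $P_b$ is the set of
biholomorphisms $X_b\to X'_b$. It carries the involution
$\sigma(\alpha)=c_{X'}\circ\alpha\circ c_X$, which covers $c_B$. For a section
$v$ put $v^*=\sigma\circ v\circ c_B$. Equivariant isomorphisms are the sections
with $v^*=v$. Give $P$ a $\sigma$-invariant Riemannian metric and choose a smooth
section $v$ uniformly close to $u$. Then $v^*$ is equally close to $u^*=u$. If the
approximation is good enough, $v(b)$ and $v^*(b)$ are joined in $P_b$ by a unique
shortest geodesic, whose midpoint $m(b)$ is smooth in $b$. The construction is
symmetric in $v$ and $v^*$, so $m^*=m$.
\end{pf}

\subsection{The smooth conjugation theorem}

\begin{theo}\label{theoconj}
1. Two real ruled surfaces of the same topological type with $\mu>0$ are
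smoothly conjugate.

2. Among any three real ruled surfaces of type $(0,0,g,0,0)$, two are smoothly
conjugate.
\end{theo}

\begin{pf}
By lemma \ref{lemcurve} we may identify the bases with one smooth oriented
surface with involution $(B,c_B)$, in such a way that each oval has the same kind
for the surfaces considered. By lemma \ref{lemsmooth} it is enough to find a
continuous equivariant isomorphism.

Triangulate $Q=B/c_B$ and assemble the triangles along a spanning tree of the
dual graph. This presents $Q$ as a polygon $D$ with some sides identified in
pairs. The other sides are the edges of $\partial Q$, each occurring
{\it exactly once}. Since $D$ is simply connected, the map $D\to Q$ lifts to the
orientation cover, hence to a map $j:D\to B$. Let $K\subset B$ be the graph lying
above the image of $\partial D$. It contains $\R B$, and its other vertices and
edges are exchanged in pairs by $c_B$. Its complement consists of two open disks,
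$j(\mathrm{int}\,D)$ and the conjugate one.

\medskip
{\bf First step :} {\it Any two of the surfaces, $X$ and $X'$, admit an
equivariant isomorphism $u$ over $K$.} Over $\R B$ this is lemma \ref{lemoval}.
Choose $u$ arbitrarily at one vertex of each remaining pair, and define it at the
other by
\begin{equation}\label{equi}
u_{c_B(b)}=c_{X'}\circ u_b\circ c_X .
\end{equation}
As $G$ is connected, $u$ extends over one edge of each remaining pair, and
(\ref{equi}) extends it over the other.

\medskip
{\bf Second step :} {\it The obstruction.} Fix a trivialization of the pull-back
by $j$ of each surface. Then $u$ defines a loop $\partial D\to G$, and so a class
$$o(u)\in\pi_1(G)=\pi_1(SO(3))=\Z/2 .$$
If $o(u)=0$, then $u$ extends over the first disk, and by (\ref{equi}) over the
second, giving an equivariant isomorphism over $B$. The class $o$ is additive
under composition, since the group law of $\pi_1(G)$ is induced by that of $G$.

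\medskip
{\bf Third step :} {\it Conclusion.} Suppose $\mu>0$. Inside an edge of $\R B$,
choose an arc over which $c_X(w)=\pm1/\overline w$, and parametrize it by
$\theta\in[0,2\pi]$. Let $\rho$ be the automorphism of $X|_K$ equal to
$w\mapsto e^{i\theta}w$ over this arc and to the identity elsewhere. It commutes
with $c_X$. The boundary of $D$ runs through the arc exactly once, and a full
turn generates $\pi_1(SO(3))$, so $o(\rho)=1$. Hence one of $o(u)$ and
$o(u\circ\rho)$ vanishes, which proves the first part.

For the second part, take equivariant isomorphisms $u:X|_K\to X'|_K$ and
$u':X'|_K\to X''|_K$. Since $o(u'\circ u)=o(u')+o(u)$ in $\Z/2$, one of these
three classes vanishes.
\end{pf}

\section{Deformation classes of real ruled surfaces}

\subsection{Invariance of the topological type}

\begin{prop}\label{propinv}
Real ruled surfaces in the same deformation class are equivariantly
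diffeomorphic. Equivariantly homeomorphic real ruled surfaces have the same
topological type and homeomorphic quotients.
\end{prop}

\begin{pf}
Given a real deformation, lift the unit vector field of $]-1,1[$ to
$\pi^{-1}(]-1,1[)$ and average the lift under $c_Y$. As $\pi$ is proper, the flow
identifies the real fibers equivariantly. This proves the first assertion.

The topological involution $(X,c_X)$ clearly determines the quotient, $t$, $k$
and $2g=b_1(X)$. To recover $\mu$ and $\epsilon$, let $\Gamma$ be the group of all
lifts of $\mathrm{id}_X$ and $c_X$ to the universal cover of $X$, and let
$\Pi\subset\Gamma$ be the deck group. This cover is $\widetilde B\times_BX$, where
$\widetilde B$ is the universal cover of $B$. So $\Gamma$ is also the group of
lifts of $\mathrm{id}_B$ and $c_B$ to $\widetilde B$, and $\Pi=\pi_1(B)$.

Now $\widetilde B$ is the Euclidean or hyperbolic plane, on which $\Gamma$ acts by
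isometries. An involution in $\Gamma\setminus\Pi$ reverses the orientation, so it
is the reflection in a line lying above $\R B$. Conversely, a point above $\R B$
is fixed by a lift of $c_B$, whose square is a deck transformation with a fixed
point and thus is trivial. The involutions in $\Gamma\setminus\Pi$ therefore
correspond to the components of the preimage of $\R B$, and their $\Pi$-conjugacy
classes correspond to the ovals. This determines $\mu$.

The centralizer in $\Pi$ of such a reflection is the stabilizer of its line, a
cyclic group generated by a loop going once around the corresponding oval $C$.
Hence the pair $(\Gamma,\Pi)$ also determines the classes $[C]$ in
$H_1(B;\Z/2)=\Pi^{ab}\otimes\Z/2$. Finally, $\epsilon=1$ if and only if $\mu>0$
and the sum of these classes is zero.
\end{pf}

\subsection{The deformation theorem}

\begin{theo}\label{theodef}
The real ruled surfaces of a given allowable type form one deformation class if
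$\mu>0$. If $\mu=0$ they form two classes, those with spin quotient and those
with non-spin quotient. Any two surfaces in the same class are isomorphic to real
fibers of a single real deformation.
\end{theo}

In view of theorem \ref{theoconj}, what remains is to turn a smooth conjugation
into a deformation.

\begin{prop}\label{propline}
Two smoothly conjugate real ruled surfaces $X$ and $X'$ are isomorphic to real
fibers of a single real deformation.
\end{prop}

We use the Newlander--Nirenberg theorem \cite{NN} in the following form. Let $Y$
be a smooth manifold and ${\cal F}$ a smooth complex subbundle of $TY\otimes\C$.
If $TY\otimes\C={\cal F}\oplus\overline{\cal F}$ and the sections of ${\cal F}$ are
closed under the Lie bracket, then ${\cal F}$ is the bundle of $(0,1)$-vectors of
a structure of complex manifold on $Y$.

\begin{pf}
Let $h:X\to X'$ be a smooth conjugation and let $F\subset TX\otimes\C$ be the
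pull-back of $T^{0,1}X'$ by $h$. On both surfaces, take local holomorphic
coordinates of which the first comes from the base. Then
$h(z,w)=(f(z),H(z,w))$, where $f$ and $H$ are smooth, $|f_{\bar z}|<|f_z|$,
$H_{\bar w}=0$ and $H_w\neq0$. The bundle $F=\ker df\cap\ker dH$ is spanned by
$$\partial_{\bar w}\quad\text{and}\quad
\partial_{\bar z}+\nu\,\partial_z+a\,\partial_w,\qquad\text{where}\quad
\nu=-\frac{f_{\bar z}}{f_z},\quad a=-\frac{H_{\bar z}+\nu H_z}{H_w}.$$
Thus $F$ is the graph of a globally defined bundle map
$\phi:T^{0,1}X\to T^{1,0}X$, and $\nu_{\bar w}=a_{\bar w}=0$. The function
$|\nu|<1$ does not depend on the coordinates and $B$ is compact, so we can fix
$R>1$ with $R|\nu|<1$ everywhere.

On $Y=X\times\{s\in\C : |s|<R\}$, consider the bundle
$${\cal F}=\mathrm{graph}(s\phi)\oplus\C\,\partial_{\bar s}.$$
It is locally spanned by
$$\partial_{\bar s},\qquad\partial_{\bar w},\qquad
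\partial_{\bar z}+s\nu\,\partial_z+sa\,\partial_w .$$
These fields and their conjugates form a frame of $TY\otimes\C$, because
$|s\nu|<1$. The three fields commute, because $s\nu$ and $sa$ are holomorphic in
$s$ and $w$. So ${\cal F}$ makes $Y$ a complex threefold. Since $ds$ vanishes on
${\cal F}$, the proper submersion $\pi=s/R$ onto the unit disk is holomorphic. The
fiber $s=0$ is $X$, and $h$ is a biholomorphism from the fiber $s=1$ to $X'$.

It remains to see that $c_Y(x,s)=(c_X(x),\overline s)$ is antiholomorphic.
Consider the antilinear map $\kappa(v)=\overline{dc_X(v)}$ of $TX\otimes\C$. It
preserves $T^{0,1}X$ and $T^{1,0}X$, since $c_X$ is antiholomorphic. It preserves
$F$, since $h\circ c_X\circ h^{-1}=c_{X'}$ is antiholomorphic. Hence
$\kappa\phi=\phi\kappa$, and for $v\in T^{0,1}X$,
$$\kappa(v+s\,\phi v)=\kappa v+\overline s\,\phi(\kappa v).$$
Together with $dc_Y(\partial_{\bar s})=\partial_s$, this says that $dc_Y$ sends
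${\cal F}$ to $\overline{\cal F}$, as required. On the fibers $s=0$ and $s=1$, the
involution $c_Y$ induces $c_X$ and, through $h$, $c_{X'}$.
\end{pf}

\begin{pf}[Proof of theorems \ref{theodef} and \ref{theointro}]
By corollary \ref{corexist}, the types which occur are the allowable ones. By
proposition \ref{propinv}, the topological type and the homeomorphism type of the
quotient are constant on a deformation class.

Let $X$ and $X'$ have the same topological type. If $\mu>0$, they are smoothly
conjugate by the first part of theorem \ref{theoconj}. If $\mu=0$, both spin and
non-spin quotients occur in this type, by proposition \ref{propspin}, and they lie
in different classes. Assume that the quotients of $X$ and $X'$ are both spin or
both non-spin, which holds in particular if they are homeomorphic. Choose $X''$ of
the same type whose quotient has the opposite property. Then $X''$ is smoothly
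conjugate neither to $X$ nor to $X'$, so $X$ and $X'$ are smoothly conjugate by
the second part of theorem \ref{theoconj}.

In both cases, proposition \ref{propline} makes $X$ and $X'$ real fibers of a
single real deformation.
\end{pf}

\begin{rem}
With proposition \ref{propinv}, this shows that two real ruled surfaces are in
the same deformation class if and only if they are equivariantly homeomorphic.
This contains the quasi-simplicity statement.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AhB} L.~Ahlfors and L.~Bers.
Riemann's mapping theorem for variable metrics.
{\it Ann. of Math.} 72 (1960), 385--404.

\bibitem{AtB} M.~F. Atiyah and R.~Bott.
The Yang--Mills equations over Riemann surfaces.
{\it Philos. Trans. Roy. Soc. London Ser. A} 308 (1983), 523--615.

\bibitem{BPV} W.~Barth, C.~Peters and A.~Van de Ven.
{\it Compact complex surfaces}. Springer, 1984.

\bibitem{BGH} I.~Biswas, O.~Garc\'{\i}a-Prada and J.~Hurtubise.
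Pseudo-real principal $G$-bundles over a real curve.
{\it J. London Math. Soc.} 93 (2016). arXiv:1502.00563.

\bibitem{BHH} I.~Biswas, J.~Huisman and J.~Hurtubise.
The moduli space of stable vector bundles over a real algebraic curve.
{\it Math. Ann.} 347 (2010). arXiv:0901.3071.

\bibitem{CF} F.~Catanese and P.~Frediani.
Real hyperelliptic surfaces and the orbifold fundamental group.
{\it J. Inst. Math. Jussieu} 2 (2003).

\bibitem{DK} A.~Degtyarev and V.~Kharlamov.
Real rational surfaces are quasi-simple.
{\it J. Reine Angew. Math.} 551 (2002). arXiv:math/0102077.

\bibitem{Ea} C.~J. Earle.
On the moduli of closed Riemann surfaces with symmetries.
In {\it Advances in the theory of Riemann surfaces}, Ann. of Math. Studies 66,
Princeton Univ. Press, 1971.

\bibitem{MS} J.~Milnor and J.~Stasheff.
{\it Characteristic classes}. Ann. of Math. Studies 76, Princeton Univ. Press,
1974.

\bibitem{NN} A.~Newlander and L.~Nirenberg.
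Complex analytic coordinates in almost complex manifolds.
{\it Ann. of Math.} 65 (1957), 391--404.

\bibitem{Sch} F.~Schaffhauser.
Real points of coarse moduli schemes of vector bundles on a real algebraic curve.
{\it J. Symplectic Geom.} 10 (2012). arXiv:1003.5285.

\bibitem{W1} J.-Y. Welschinger.
Real structures on minimal ruled surfaces.
{\it Comment. Math. Helv.} 78 (2003), 418--446. arXiv:math/0201158.

\bibitem{W2} J.-Y. Welschinger.
Deformation classes of real ruled manifolds.
{\it J. Reine Angew. Math.} 574 (2004). arXiv:math/0212123.

\end{thebibliography}

\end{document}
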